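# Inversion of $p$-adic abelian integrals: the case of good reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over $\mathbb C_p$ with good reduction. We prove that $m$ abelian integrals whose differentials are independent on a subvariety of $A$ take every value of $\mathbb C_p^m$ on a Zariski dense subset of it. The value may be replaced by an algebraic function of the point. This establishes, in good reduction, the $p$-adic form of the linear case of the exponential-algebraic closedness conjecture.

**Résumé.** Soit $A$ une variété abélienne sur $\mathbb C_p$ ayant bonne réduction. Nous montrons que $m$ intégrales abéliennes dont les différentielles sont indépendantes sur une sous-variété de $A$ y prennent toute valeur de $\mathbb C_p^m$, sur un ensemble Zariski dense.

## Introduction

The logarithm of an abelian variety $A$ over $C=\mathbb C_p$ is a homomorphism $\log:A(C)\to\operatorname{Lie}A$ defined on the whole group. For an invariant form $\omega$, viewed as a linear form on $\operatorname{Lie}A$, the function $\omega\circ\log$ is the $p$-adic abelian integral of $\omega$ ([Col], [Za]). The problem studied here is whether $m$ equations in such integrals can be solved on a variety of dimension $m$.

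**Theorem.** *Let $A$ be an abelian variety over $C$ with good reduction, $V$ an irreducible variety over $C$, and $f:V\to A$ a morphism. Let $\omega_1,\dots,\omega_m$ be invariant forms such that $f^*(\omega_1\wedge\dots\wedge\omega_m)$ is nonzero at the generic point of $V$. Let $\alpha_1,\dots,\alpha_m$ be regular functions on $V$. Then the solutions $w\in V(C)$ of*
$$\omega_i(\log f(w))=\alpha_i(w),\qquad 1\le i\le m,$$
*are Zariski dense in $V$.*

There is no condition on $p$, on the Newton polygon of $A$, or on the reduction of $V$. The data need not be algebraic over $\mathbb Q_p$.

**Corollary.** *Let $A$ be as above, $W\subset A$ an irreducible closed subvariety and $L\subset\operatorname{Lie}A$ a linear subspace. Suppose that for every quotient $B$ of $A$ the images satisfy $\dim W_B+\dim L_B\ge\dim B$. Then for every $c\in\operatorname{Lie}A$, the points $w\in W(C)$ with $\log w\in c+L$ are Zariski dense in $W$.*

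These inequalities are the rotundity condition of Zilber's exponential-algebraic closedness conjecture [Zi], which Bays and Kirby extended to abelian varieties [BK]. Over the complex numbers, Gallinaro proved the conjecture for products $L\times W$ [Ga], and this is the closest precedent for the corollary. Aslanyan, Kirby and Mantova treated varieties dominating $\operatorname{Lie}A$ [AKM]. Both works rely on the period lattice, which is absent here.

Over $\mathbb C_p$, Eterović and Vermeulen prove a closure property for a blurred Tate uniformization [EV]. For abelian integrals, the literature connected with Chabauty's method goes in the opposite direction and restricts the common zeros (see for instance [Do]). We know of no earlier existence theorem for $m\ge2$ on an arbitrary subvariety.

The article is arranged as follows.

- Section 1 passes to infinite level in the tower of isogenies $[p^i]$. There the abelian subvarieties of the special fibre $A_0$ become visible to the logarithm, even when they do not lift. This defines a rank for subvarieties of $A_0$.
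- Section 2 takes place in characteristic $p$. It shows that on the generic residue disc of a subvariety of rank $m$, the integrals are surjective up to a bounded error. Its last step is in the spirit of Zilber's indecomposability theorem.
- Sections 3 and 4 find a component of rank $m$ in the reduction. The tool is a Liouville theorem for certain unions of components. The rank is given by a minimum like the one in the formula of Draisma, Rau and Yuen for amoebas [DRY], and we handle it with the usual tight-set arguments for submodular functions.
- Section 5 returns to $C$-points and proves the theorem. Section 6 contains the applications.
- Appendices A and B state the known facts that we use about valued fields and Banach–Colmez spaces.

*Prerequisites: We use tilting for perfectoid fields [Sch] and the universal cover of a $p$-divisible group ([FF, ch. 4], [SW, §3]).*

*Warning: We do not prove the whole $p$-adic analogue of the conjecture. Abelian varieties with bad reduction, and equations that are not linear in the logarithms, are not treated.*

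## Introduction bis: one integral on a curve

Suppose $m=1$ and $V$ is a curve. On a residue disc the integral is a power series. If that series is unbounded, then after subtracting any bounded function its Newton polygon still has infinitely many sides. The equation therefore has infinitely many solutions.

Even here the disc has to be chosen. Suppose a curve in $E_1\times E_2$ has a component of its reduction on which the second projection is constant. The integral coming from $E_2$ is then bounded on the general disc of that component.

For $m\ge2$ we need one component that suits all the integrals together. We also need a substitute for the Newton polygon, since unbounded functions on a polydisc need not be jointly surjective. Sections 4 and 2 respectively deal with these two points.

## 1. Hypotheses and notation

We fix an abelian scheme $\mathcal A$ over $\mathcal O=\mathcal O_C$, with generic fibre $A$ and special fibre $A_0$ over $k=\overline{\mathbb F}_p$. We also fix a surjective linear map
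$$\pi=(\omega_1,\dots,\omega_m):\operatorname{Lie}A\to C^m .$$
Valuations are written $v$, with $v(p)=1$. The residue field of a valued field $E$ is $\widetilde E$. A bar denotes reduction, and $\operatorname{td}$ denotes transcendence degree.

### 1.1. Fields

Let $C^\flat$ be the tilt of $C$ and let $t\in C^\flat$ satisfy $t^\sharp=p$. Choose an uncountable algebraically closed field $\Bbbk\supset k$. Let $\Omega=\Bbbk((t^{\mathbb R}))$ be the field of Hahn series, and embed $C^\flat$ in $k((t^{\mathbb R}))$. Let $\Omega^\sharp$ be the untilt of $\Omega$ over $C$.

Both $\Omega$ and $\Omega^\sharp$ have residue field $\Bbbk$. Automorphisms are always isometric, and $\operatorname{Aut}(\Omega/C^\flat)=\operatorname{Aut}(\Omega^\sharp/C)$. A subfield containing $C^\flat$, respectively $C$, is *small* if it has a countable dense subset.

The letter $k'$ always denotes a countable algebraically closed field with $k\subset k'\subset\Bbbk$.

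**Definition 1.1.** Let $X$ be an irreducible variety over $k'$. A point of $X(\mathcal O_\Omega)$ is *generic* if its reduction lies over the generic point of $X$.

Any two generic points are conjugate over $C^\flat k'$ (Fact A.1). Some of them lie in $X(\Bbbk)$.

### 1.2. Formal groups

For an abelian variety $B$ over $k'$, put
$$\widehat B=\ker\big(B(\mathcal O_\Omega)\to B(\Bbbk)\big).$$
For $g\in\widehat B$, let $v(g)$ be the least valuation of its formal coordinates. The conditions $v(g)\ge s$ and $v(g)>s$ define subgroups $\widehat B_s$ and $\widehat B_{>s}$.

If $k'=k$, then $\widehat B$ is the group of $\Omega$-points of a Banach–Colmez space of dimension $\dim B$ (Appendix B). We use the same symbol for such a space and for its $\Omega$-points. If $H\subset B$ is an abelian subvariety, a subscript $H$ denotes the image in $B/H$ or in $\widehat{B/H}$.

### 1.3. The logarithm at infinite level

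Data of finite presentation over $\mathcal O/p$ descend to $\mathcal O_F/p$ for a finite extension $F$ of $\widehat{\mathbb Q_p^{nr}}$. They therefore become constant modulo a uniformizer of $F$. So we may fix $\varpi\in\mathcal O$ with $0<v(\varpi)\le1$ and an isomorphism
$$\mathcal A\otimes\mathcal O/\varpi\simeq A_0\otimes_k\mathcal O/\varpi$$
lifting the identity of $A_0$.

We have $\mathcal O_{\Omega^\sharp}/\varpi=\mathcal O_\Omega/t^{v(\varpi)}$. For $0<\varepsilon\le v(\varpi)$, we call a point of $\mathcal A(\mathcal O_{\Omega^\sharp})$ and a point of $A_0(\mathcal O_\Omega)$ *$\varepsilon$-congruent* if they agree modulo elements of valuation at least $\varepsilon$.

Define $\widehat{\mathcal A}\subset\mathcal A(\mathcal O_{\Omega^\sharp})$ and $\widehat{\mathcal A}_s$ as in 1.2. The universal cover $\varprojlim_p\widehat{\mathcal A}$ is $\widehat A_0$. It gives a homomorphism $g\mapsto g^\sharp$ from $\widehat A_0$ to $\widehat{\mathcal A}$, with $g^\sharp$ being $v(\varpi)$-congruent to $g$. By Fact B.2,
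$$\Phi:\widehat A_0\to\mathbb G_a^m,\qquad \Phi(g)=\pi\log g^\sharp,$$
is a surjection of Banach–Colmez spaces.

The logarithm is bounded on $\widehat{\mathcal A}_\varepsilon$. Hence there are constants $c(\varepsilon)$ such that
$$|\pi\log\delta-\Phi(g)|\le c(\varepsilon)\quad\text{if }\delta\in\widehat{\mathcal A}\text{ and }g\in\widehat A_0\text{ are }\varepsilon\text{-congruent.}\tag{1}$$
Taking $\delta=0$ shows that $\Phi$ is bounded on each $(\widehat A_0)_s$.

### 1.4. The rank

For an abelian subvariety $H\subset A_0$, put $\rho(H)=\dim\Phi(\widehat H)$. We write $H_1\cap H_2$ for the reduced identity component of the intersection. Additivity of dimension gives
$$\rho(H_1+H_2)+\rho(H_1\cap H_2)\le\rho(H_1)+\rho(H_2).\tag{2}$$

**Definition 1.2.** Let $X$ be an irreducible closed subvariety of $A_0$, over $k$ or over an algebraically closed extension. Its *rank* is
$$r(X)=\min_H\big(\rho(H)+\dim X_H\big).$$
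It is *independent* if $r(X)=\dim X$. If $Y$ is a scheme finite over $A_0$, the rank of a point of $Y$ is the rank of the closure of its image.

Taking $H=0$ shows that $r(X)\le\dim X$. The rank is monotone under inclusion and is unchanged by $[p]$.

## 2. Residue discs in characteristic $p$

### 2.1. A translation principle

**Definition 2.1.** Let $a:X\to J$ be a morphism over $k'$ from an irreducible variety to an abelian variety. For a generic point $w$, put
$$\Sigma_a(w)=\{a(w')-a(w)\ :\ w'\in X(\mathcal O_\Omega),\ \bar w'=\bar w\}\subset\widehat J .$$
We omit $a$ when it is an inclusion.

**Lemma 2.2.** *Let $U$ and $P$ be subgroups of $\widehat J$ stable under $\operatorname{Aut}(\Omega/C^\flat k')$, and let $g\in\Sigma_a(w)+U$. Suppose that $g+h$ is conjugate to $g$ over $C^\flat k'(w)$ for every $h\in P$. Then $P\subset\Sigma_a(u)+U$ for every generic point $u$.*

*Proof.* Write $g\in a(w_1)-a(w)+U$ with $\bar w_1=\bar w$. The set $\Sigma_a(w)+U$ is stable under automorphisms over $C^\flat k'(w)$. So for $h\in P$ there is $w_2$ with $\bar w_2=\bar w$ and $g+h\in a(w_2)-a(w)+U$. Subtracting gives $h\in\Sigma_a(w_1)+U$. The point $w_1$ does not depend on $h$, and it is conjugate to $u$. ∎

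### 2.2. Statement

For the rest of this section, $B$ is an abelian variety over $k$, $K\subset\widehat B$ is a Banach–Colmez subspace, and $X\subset B$ is an irreducible closed subvariety.

**Theorem 2.3.** *Suppose that $\dim X_H+\dim K_H\ge\dim B/H$ for every abelian subvariety $H\subset B$. Then there is $s>0$ such that, for every generic point $w$ of $X$,*
$$\Sigma(w)+K+\widehat B_s=\widehat B .$$

The proof separates two cases.

**Definition 2.4.** The variety $X$ is *recurrent* if, for some $s>0$, the set $\Sigma(w)\cap(K+\widehat B_s)$ contains elements whose valuations tend to $0$.

This does not depend on the generic point $w$.

### 2.3. The non-recurrent case

**Proposition 2.5.** *If $X$ is not recurrent and $\dim X+\dim K\ge\dim B$, then $\Sigma(w)+K=\widehat B$.*

*Proof.* Fix a rational $s>0$. There is a rational $s'\in(0,s)$ such that
$$\Sigma(u)\cap(K+\widehat B_s)\subset\widehat B_{>s'}\tag{3}$$
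for every generic $u$. Put $E=C^\flat(w)$. We make three successive choices.

First, take étale coordinates $x_i$ at the generic point of $X$. Let $w_1$ have the same reduction as $w$ and satisfy $x_i(w_1)=x_i(w)+t^{s'}\tau_i$, where the $\dim X$ residues $\bar\tau_i$ are algebraically independent over $\widetilde E$.

Second, Lemma B.3 gives $\kappa_0\in K$ and $\dim K$ rational functions $\theta_l$ of its coordinates, with coefficients in $C^\flat$, whose residues $\bar\theta_l$ are algebraically independent over $\widetilde E(\bar\tau)$. By continuity, these residues do not change when $\kappa_0$ is moved by an element of $\widehat B_N$, for $N$ large. Choose $i$ with $p^i\widehat B_{s'}\subset\widehat B_N$ and put $\kappa=p^{-i}\kappa_0\in K$.

Third, let $\gamma\in\widehat B_s$ have coordinates $t^sy_l$, where the $\bar y_l$ are algebraically independent over $\widetilde E(\bar\tau,\bar\theta)$.

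Put $g=w_1-w+\kappa$ and $g'=g+\gamma$. If $\sigma\in\operatorname{Aut}(\Omega/E(g'))$, then
$$\sigma w_1-w_1=(\kappa-\sigma\kappa)+(\gamma-\sigma\gamma)\in\Sigma(w_1)\cap(K+\widehat B_s).$$
By (3), $\sigma$ fixes the $\bar\tau_i$. The same equality then gives $\sigma\kappa-\kappa\in\widehat B_{s'}$, so $\sigma$ fixes the $\bar\theta_l$. By Fact A.1, these $\dim X+\dim K$ independent residues are algebraic over the residue field of $E(g')$.

That residue field has transcendence degree at most $\dim B$ over $\widetilde E$. It is therefore algebraic over $\widetilde E(\bar\tau,\bar\theta)$, and the $\bar y_l$ remain independent over it.

It follows that for $h\in\widehat B_{>s}$ the point $\gamma-h$ is conjugate to $\gamma$ over $E(g')$. So $g+h=g'-(\gamma-h)$ is conjugate to $g$ over $E$. Lemma 2.2 gives $\widehat B_{>s}\subset\Sigma(w)+K$, and $s$ was arbitrary. ∎

### 2.4. The recurrent case: an algebraic fibration

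**Proposition 2.6.** *Suppose $X$ is recurrent. Then there exist*

- *a field $k'$ and a smooth irreducible affine subvariety $X'\subset X_{k'}$ of positive dimension,*
- *a point $w\in X'(\Bbbk)$ which is generic on $X'$ and on $X$,*
- *a subgroup $U=K+\widehat B_s$,*

*with the following property.*

**(D)** *Let $u$ be generic on $X'$, let $F\in\mathcal O_\Omega\otimes_{k'}k'(X')$ have nonzero image in $\Bbbk\otimes_{k'}k'(X')$, and let $\eta>0$. Then there is $u^*\in X'(\mathcal O_\Omega)$ with $u^*-u\in U$ and $v(F(u^*))<\eta$.*

*Proof.* Let $U_0=K+\widehat B_{s_0}$ witness recurrence. For generic points of $X$, write $u\sim u'$ if $u'-u\in U_0$. This is an equivalence relation, invariant under $\operatorname{Aut}(\Omega/C^\flat)$.

Let $\operatorname{Spec}R\subset X$ be a dense affine open set. Take $w\in X(\Bbbk)$ generic, and let $N\subset\Bbbk$ be the perfect closure of $k(w)$. An element $c\in N$ can be evaluated at any generic point, and $c(w)=c$. Define
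$$\mathfrak a=\{F\in\Bbbk\otimes_kR\ :\ \inf_{u\sim w}v(F(u))>0\},$$
$$N_0=\{c\in N\ :\ \inf_{u\sim w}v(c(u)-c(w))>0\}.$$
Then $\mathfrak a$ is an ideal whose elements vanish at $w$. The set $N_0$ is a perfect subfield of $N$, and by Hensel's lemma it is algebraically closed in $N$.

We claim that $\mathfrak a$ is defined over $N_0$. Choose a $k$-basis $(e_i)$ of $R$. The space $\mathfrak a$ is spanned by its nonzero elements $F=\sum c_ie_i$ of minimal support, normalized so that one coefficient is $1$. The group $\operatorname{Aut}(\Bbbk/N)$ acts coefficientwise on $\Omega$ and preserves $\mathfrak a$. By minimality it fixes $F$, so $c_i\in N$.

Let $\varepsilon>0$ be a lower bound for $v(F)$ on the class of $w$. By conjugacy, $v\big(\sum c_i(u)e_i(u')\big)\ge\varepsilon$ whenever $u\sim u'$. Fix $u\sim w$. Then
$$v\Big(\sum_i\big(c_i(w)-c_i(u)\big)e_i(u')\Big)\ge\varepsilon\qquad\text{for all }u'\sim w.$$
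Suppose the least valuation $v_0$ of the coefficients $c_i(w)-c_i(u)$ were less than $\varepsilon$. Their terms in $t^{v_0}$ would give a nonzero element of $\mathfrak a$ with smaller support than $F$. Hence $v_0\ge\varepsilon$ and $c_i\in N_0$, which proves the claim.

Conversely, let $F=\sum c_ie_i\in N_0\otimes R$ vanish at $w$. Then $\sum c_i(u)e_i(u)=0$ for every generic $u$. So $F(u)=\sum(c_i(w)-c_i(u))e_i(u)$, and $F\in\mathfrak a$.

Thus $\mathfrak a$ is generated by the ideal of $w$ over $N_0$. Let $k'$ be the algebraic closure of $N_0$. Since $N/N_0$ is regular, $\mathfrak a$ defines an integral variety over $k'$ with generic point $w$. Let $X'$ be a smooth dense affine open subset of it. If $X'$ were a point, $v(u-w)$ would be bounded away from $0$ on the class of $w$. So recurrence gives $\dim X'>0$.

Since $\mathfrak a$ is finitely generated, there is $s\in(0,s_0]$ such that every $u'\sim w$ is a point of $X'$ modulo $t^s$. By smoothness, $u'$ is congruent modulo $t^s$ to a point $u^*\in X'(\mathcal O_\Omega)$. Then $u^*-w\in U:=K+\widehat B_s$.

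By conjugacy it suffices to check (D) for $u=w$. After clearing denominators, the reduction of $F$ is represented by some $F_0\in\Bbbk\otimes R$ outside $\mathfrak a$. There are points $u'\sim w$ with $v(F_0(u'))$ arbitrarily small. Once it is small enough, it equals $v(F(u^*))$. ∎

### 2.5. The recurrent case: filling a subgroup

**Proposition 2.7.** *If $X$ is recurrent, there are an abelian subvariety $H\ne0$ of $B$ and $s>0$ such that $\widehat H\subset\Sigma(w)+K+\widehat B_s$ for every generic $w$.*

*Proof.* Take $X'$, $w$ and $U$ from Proposition 2.6. Let $a:X'\to J$ be the Albanese morphism, and put $N=\dim J$. Up to translation, the inclusion of $X'$ is $q\circ a$ for a homomorphism $q:J\to B_{k'}$. Its image is $H_{k'}$ for a nonzero abelian subvariety $H\subset B$, and $q(\widehat J)=\widehat H$. Put $U_J=q^{-1}(U)\cap\widehat J$. It suffices to prove that
$$\widehat J=\Sigma_a(w)+U_J.$$
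We use the theorem of Igusa and Serre [Se]: in any characteristic, pullback by the Albanese morphism is injective on invariant $1$-forms.

Choose formal coordinates on $J$ and étale coordinates at the generic point of $X'$. We identify a $\Bbbk$-linear form in the coordinates of $J$ with the invariant differential having the same value at the origin. Fix $\gamma_0>0$. For $0\le i\le N$ we construct

- a point $w_i\in X'(\mathcal O_\Omega)$ with $\bar w_i=\bar w$, and an element $g_i\in a(w_i)-a(w)+U_J$;
- real numbers $\gamma_0<\gamma_1<\dots<\gamma_i<2\gamma_0$, with $1,\gamma_1,\dots,\gamma_i$ linearly independent over $\mathbb Q$;
- a basis $\lambda_1,\dots,\lambda_N$ of the $\Bbbk$-linear forms, such that
$$v(\lambda_l(g_i))=\gamma_l\ \ (l\le i),\qquad v(\lambda_l(g_i))>\gamma_i\ \ (l>i).\tag{4}$$

Start with $w_0=w$ and $g_0=0$. Given step $i<N$, put
$$\gamma'=\min\Big(2\gamma_0,\ \min_{l>i}v(\lambda_l(g_i))\Big)>\gamma_i .$$
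Since $a^*\lambda_{i+1}\ne0$, there is a coordinate vector field $\partial$ with $F=\langle a^*\lambda_{i+1},\partial\rangle\ne0$. By (D) there is $u^*$ with $u^*-w_i\in U$ and $v(F(u^*))<\gamma'-\gamma_i$.

Let $e\in\mathcal O_\Omega^N$ be the vector $da(\partial)$ at $u^*$, translated to the origin. Then
$$\eta:=\min_{l>i}v(\lambda_l(e))<\gamma'-\gamma_i .$$
After a $\Bbbk$-linear change of $\lambda_{i+1},\dots,\lambda_N$, we may assume $v(\lambda_{i+1}(e))=\eta$ and $v(\lambda_l(e))>\eta$ for $l>i+1$. This change affects neither (4) nor $\gamma'$.

Choose $\tau\in\Omega$ with $\gamma_i<v(\tau)<\gamma'-\eta$, in such a way that $\gamma_{i+1}=v(\tau)+\eta$ has the required independence. Let $w_{i+1}$ be obtained from $u^*$ by adding $\tau$ to the coordinate corresponding to $\partial$, and put
$$g_{i+1}=g_i+\big(a(w_{i+1})-a(u^*)\big).$$
Since $a(u^*)-a(w_i)\in U_J$, we have $g_{i+1}\in a(w_{i+1})-a(w)+U_J$. The coordinates of $g_{i+1}$ are those of $g_i$ plus $\tau e$, up to terms of valuation greater than $2\gamma_0$. So (4) holds for $i+1$.

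Let $E$ be the field generated by $C^\flat$, $k'(w)$ and the coefficients of the final forms $\lambda_l$. Its value group is $\mathbb Q$. For every $h\in\widehat J_{2\gamma_0}$, the coordinates $\lambda_l(g_N+h)$ have the valuations $\gamma_l$. By Fact A.1, $g_N+h$ is conjugate to $g_N$ over $E$. Lemma 2.2 gives $\widehat J_{2\gamma_0}\subset\Sigma_a(w)+U_J$, and $\gamma_0$ was arbitrary. ∎

### 2.6. Proof of Theorem 2.3

We use induction on $\dim B$. If $X$ is not recurrent, Proposition 2.5 applies. Otherwise take $H$ as in Proposition 2.7. The triple $(B/H,K_H,X_H)$ satisfies the hypothesis of the theorem, hence its conclusion. Choose $s$ small enough for this conclusion and for Proposition 2.7.

By generic flatness and Fact A.3, $\Sigma(w)$ maps onto $\Sigma(w_H)$. Also $\widehat B_s$ maps onto $(\widehat{B/H})_s$. So every $g\in\widehat B$ lies in
$$(w'-w)+K+\widehat B_s+\widehat H$$
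for some $w'\in X(\mathcal O_\Omega)$ with $\bar w'=\bar w$. Now apply Proposition 2.7 at $w'$. ∎

**Corollary 2.8.** *Let $X\subset A_0$ have rank $m$, and let $x$ be a generic point of $X$. Every element of $(\Omega^\sharp)^m$ is within a fixed distance of $\Phi(\Sigma(x))$.*

*Proof.* For $K=\ker\Phi$, additivity of dimension gives $\dim A_0/H-\dim K_H=m-\rho(H)$. So Theorem 2.3 applies. Finally, $\Phi$ is surjective and is bounded on $(\widehat A_0)_s$. ∎

## 3. A Liouville theorem on the special fibre

We prove the following statement together with Proposition 3.2, by induction on $j$. It is clear for $j=0$.

**$(P_j)$** *If $W\subset A_0\otimes_kC^\flat$ is independent of dimension $j$, then some component of its reduction is independent.*

### 3.1. Clusters

Let $Y$ be a reduced $k$-scheme of pure dimension $j\ge1$, finite over $A_0$. Suppose the largest rank of a point of $Y$ is $j-1$. The points of that rank have codimension $0$ or $1$, and their set is stable under generization.

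**Definition 3.1.** A *cluster* $\mathcal C$ is an equivalence class of points of rank $j-1$, for the relation generated by specialization. We write $\mathcal O(\mathcal C)$ for the ring of families $(h_x\in\mathcal O_{Y,x})_{x\in\mathcal C}$ compatible with generization.

The dimension of a point means the dimension of its closure.

**Proposition 3.2.** *Assume $(P_{j-1})$, and let $\mathcal C$ be a cluster. Then $\mathcal O(\mathcal C)$ is a field. Moreover there is an abelian subvariety $H\subset A_0$ such that all points of $\mathcal C$ have the same image $b\in A_0/H$, and*
$$\rho(H)+\dim b=j-1,\qquad\operatorname{td}(\mathcal O(\mathcal C)/k)\le\dim b .$$

*Proof.* Say that $H$ is *tight* at $x\in\mathcal C$ if $\rho(H)+\dim x_H=j-1$.

(a) The field $k(x_{H_1\cap H_2})$ is algebraic over $k(x_{H_1})k(x_{H_2})$, and both factors contain $k(x_{H_1+H_2})$. So $H\mapsto\dim x_H$ satisfies the same inequality (2) as $\rho$.

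Suppose $H_1$ and $H_2$ are tight at $x$. Then their sum and intersection are tight, and both inequalities are equalities. Hence $k(x_{H_1})$ and $k(x_{H_2})$ are algebraically independent over $k(x_{H_1+H_2})$. An element algebraic over each of them is therefore algebraic over $k(x_{H_1+H_2})$.

(b) Let $\eta\in\mathcal C$ be a specialization of $\xi\in\mathcal C$, and let $H$ be tight at $\xi$. Since $\dim\eta_H\le\dim\xi_H$ and $\eta$ has rank $j-1$, we get $\eta_H=\xi_H$. Consequently a subvariety $H'\supset H$ is tight at $\eta$ if and only if it is tight at $\xi$.

(c) Let $h\in\mathcal O(\mathcal C)$, and let $\xi\in\mathcal C$ be a generic point of $Y$. We show that $h(\xi)$ is algebraic over $k(\xi_H)$ for some $H$ tight at $\xi$.

Suppose not. Then $h(\xi)$ is transcendental over $k$, and for every $H$, tight or not,
$$\rho(H)+\operatorname{td}\big(k(\xi_H,h(\xi))/k(h(\xi))\big)\ge j-1 .$$
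Embed $k(h(\xi))$ in $C^\flat$ by $h(\xi)\mapsto1/t$. A component over $C^\flat$ of the generic fibre of $h(\xi)$ has as its image in $A_0\otimes C^\flat$ an independent variety of dimension $j-1$. By $(P_{j-1})$, the reduction of this variety has a component of rank $j-1$.

This yields a valuation of $k(\xi)$, trivial on $k$ and negative on $h(\xi)$, whose centre in $A_0$ has rank $j-1$. Its centre on the proper scheme $Y$ belongs to $\mathcal C$. But $h$ is regular there, a contradiction.

(d) For $x\in\mathcal C$, let $H_h(x)$ be the largest $H$ tight at $x$ such that $h(x)$ is algebraic over $k(x_H)$. By (a) and (c), it exists at a generic point $\xi$.

Put $H=H_h(\xi)$, and let $\eta\in\mathcal C$ be a specialization of $\xi$. By (b), the field $k(\xi_H)[h(\xi)]$ lies in the local ring of $\overline{\{\xi\}}$ at $\eta$. It therefore embeds in $k(\eta)$. So $H_h(\eta)$ exists and contains $H$. The same embedding and (b) show that $H_h(\eta)$ also satisfies the defining conditions at $\xi$. Hence $H_h(\eta)=H_h(\xi)$. We also see that $h(\eta)=0$ if and only if $h(\xi)=0$.

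Thus $H_h$ is constant on $\mathcal C$, and $h$ vanishes at all points of $\mathcal C$ or at none. Since $Y$ is reduced, $\mathcal O(\mathcal C)$ is a field.

(e) Each $H_h$ is tight at every point of $\mathcal C$. By (a) there is a smallest $H$ with that property. By (b), $x_H$ is a point $b$ independent of $x$. Since $H\subset H_h$, every $h$ is algebraic over $k(b)$. ∎

### 3.2. Specialization in equal characteristic

**Proposition 3.3.** *The statement $(P_j)$ holds for every $j$.*

*Proof.* Assume $(P_{j-1})$, and let $W$ be a counterexample to $(P_j)$. Let $\mathcal W$ be the model given by Fact A.4, with special fibre $Y$.

There are countably many $H$, and $C^\flat$ is uncountable. So we can choose a point of $W$ at which every fibre of every map $W\to W_H$ has its generic dimension. A prime divisor $W'$ through that point satisfies $\dim W'_H\ge\dim W_H-1$ for all $H$, so it is independent. By $(P_{j-1})$, the largest rank on $Y$ is exactly $j-1$.

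Take $\mathcal C$, $H$ and $b$ as in Proposition 3.2, and a generic point $\xi\in\mathcal C$. Let $\varphi=(\varphi_l)$ be étale coordinates on $A_0/H$ near $b$, pulled back to $\mathcal W$.

Let $P$ be a polynomial over $C^\flat$ with $P(\varphi)\ne0$. Scale it so that the least of its valuations at the generic points in $\mathcal C$ is $0$. By Fact A.4, its reduction is a nonzero element of the field $\mathcal O(\mathcal C)$. In particular it is nonzero at $\xi$.

Hence the residue field of $C^\flat(\varphi)$ at $\xi$ is contained in $\mathcal O(\mathcal C)$. By Fact A.2,
$$\dim W_H=\operatorname{td}(C^\flat(\varphi)/C^\flat)\le\dim b.$$
So $r(W)\le j-1$, a contradiction. ∎

## 4. Specialization in mixed characteristic

The quotient $A_0/H$ need not lift to characteristic $0$, so the functions $\varphi$ now exist only modulo $\varpi$. We compensate by going up in the tower of isogenies.

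**Definition 4.1.** An irreducible closed subvariety $W\subset A$ is *$\pi$-immersed* if $\pi$ is injective on its tangent space at a general point.

**Theorem 4.2.** *The reduction of a $\pi$-immersed subvariety has an independent component.*

We argue by induction on $j=\dim W$, the case $j=0$ being clear. Suppose $W$ is a counterexample.

### 4.1. Going up in the tower

Every component of $[p^i]^{-1}W$ is again a $\pi$-immersed counterexample.

**Lemma 4.3.** *After replacing $W$ by such a component with $i$ large, the following holds. Let $w\in W(\Omega^\sharp)$ reduce to a point of dimension $j$. Then there is a conjugate $w'$ of $w$ over $C$ such that*

- *$w'-w\in\widehat{\mathcal A}$;*
- *$j$ of the coordinates of $\pi\log(w'-w)$ are $c\tau_1,\dots,c\tau_j$, where $c\in C$, $|c|>c(v(\varpi))$, and the residues $\bar\tau_l$ are algebraically independent over the residue field of $C(w)$.*

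*Proof.* Let $u$ be a point of the original $W$ whose reduction has dimension $j$. Consider the points $u'$ with the same reduction as $u$ on the model of Fact A.4. They form a neighbourhood of $u$. By the inverse function theorem, $j$ suitable coordinates of $\pi\log(u'-u)$ take on it all values in $c_1\mathcal O_{\Omega^\sharp}^j$, for some $c_1\in C^\times$. There are finitely many $u$ up to conjugacy, so one $c_1$ serves for all. Choose $i$ so that $c=p^{-i}c_1$ satisfies $|c|>c(v(\varpi))$.

Given $w$, put $u=p^iw$. Choose $\tau$ with independent residues as in the statement, and choose $u'$ giving the value $c_1\tau$. The isomorphism $C(u)\to C(u')$ is isometric and induces the identity on residue fields. It extends to algebraic closures with the same two properties, and then to an automorphism $\sigma$. Take $w'=\sigma w$. Then $w'-w\in\widehat{\mathcal A}$ and $p^i(w'-w)=u'-u$. ∎

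Make this replacement, and let $\mathcal W$ and $Y$ be as in Fact A.4. A divisor passing smoothly through a general point of $W$ is $\pi$-immersed. By induction, the largest rank on $Y$ is therefore $j-1$. Fix $\mathcal C$, $H$ and $b$ as in Proposition 3.2, and a generic point $\xi\in\mathcal C$. Put $B=A_0/H$ and $\beta=\dim B$.

### 4.2. Functions defined modulo $\varpi$

Choose étale coordinates on $B$ near $b$. They define functions on $\mathcal A\otimes\mathcal O/\varpi$ near the image of $\mathcal C$. Near each point we lift them to functions $\varphi_1,\dots,\varphi_\beta$ on $\mathcal A$. Two lifts differ by multiples of $\varpi$.

Let $y_1,\dots,y_\beta$ be indeterminates. Give $C(W)(y)$ the Gauss extension of the valuation $\xi$. Using the lifts chosen at $\xi$, put
$$\psi=\varphi+\varpi y ,$$
and let $M\subset k(\xi)(\bar y)$ be the residue field of $C(\psi)$.

**Lemma 4.4.** *The field $M$ contains $\beta-\dim b$ elements algebraically independent over $k(\xi)$.*

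*Proof.* By Fact A.2, $\operatorname{td}(M/k)=\beta$. The field $M$ is stable under translation of $\bar y$ by $k^\beta$, and the fixed field of these translations in $k(\xi)(\bar y)$ is $k(\xi)$. So $M$ and $k(\xi)$ are linearly disjoint over $M\cap k(\xi)$. By Proposition 3.2, it suffices to show that $M\cap k(\xi)\subset\mathcal O(\mathcal C)$.

Let $P\ne0$ be a polynomial over $C$. Changing the lifts changes $P(\varphi+\varpi y)$ by an integral translation of $y$. Its Gauss valuation at each generic point in $\mathcal C$ is therefore well defined. Scale $P$ so that the least of these valuations is $0$.

By Fact A.4, its reduction $\bar P$ is then a polynomial in $\bar y$ over $\mathcal O_{Y,x}$, for each $x\in\mathcal C$. It is well defined up to translation of $\bar y$. Let $d$ be the largest degree that occurs on $\mathcal C$. The coefficients in degree $d$ are unaffected by translation, so they belong to the field $\mathcal O(\mathcal C)$, and they are not all zero. Thus $\bar P$ is nonzero at $\xi$, and its coefficients of top degree there lie in $\mathcal O(\mathcal C)$.

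Every nonzero element of $M$ is a quotient $\bar P/\bar Q$ of two such reductions. If it lies in $k(\xi)$, it is a quotient of two coefficients of top degree. ∎

### 4.3. End of the proof of Theorem 4.2

Let $w\in W(\Omega^\sharp)$ induce the valuation $\xi$, and put $E=C(w)$. Take $w'$ and $\tau$ from Lemma 4.3. Choose $y\in\mathcal O_{\Omega^\sharp}^\beta$ with residues algebraically independent over the residue field of $E(w',\tau)$. Put $\psi'=\varphi(w')+\varpi y$, and let $E'$ be the completed algebraic closure of $E(\psi')$.

By Lemma 4.4 and the choice of $y$, the field $\widetilde{E'}$ contains $\beta-\dim b$ elements algebraically independent over $\widetilde E(\bar\tau)$. Also $\operatorname{td}(\widetilde{E'}/\widetilde E)\le\beta$. Hence
$$\operatorname{td}\big(\widetilde{E'}(\bar\tau)/\widetilde{E'}\big)\ge j+(\beta-\dim b)-\beta=\rho(H)+1.\tag{5}$$

On the other hand, the image of $w'$ in $B(\mathcal O_{\Omega^\sharp}/\varpi)$ has étale coordinates $\psi'$, and it has the same reduction as the image of $w$. It is therefore defined over $\mathcal O_{E'}/\varpi$. So is the image of $w'-w$.

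Lift this last image to an element $g_0\in\widehat A_0$ defined over $E'^\flat$. Since $H$ is smooth, $w'-w$ is $v(\varpi)$-congruent to $g_0+h$ for some $h\in\widehat H$. By (1),
$$|\pi\log(w'-w)-\Phi(g_0)-\Phi(h)|<|c| .$$
So the $\bar\tau_l$ lie in the residue field of $E'(\Phi(h))$. By Lemma B.3, that field has transcendence degree at most $\rho(H)$ over $\widetilde{E'}$. This contradicts (5). ∎

## 5. Proof of the main theorem

We may assume $m\ge1$. Since $V$ can be replaced by any nonempty open subset, it suffices to find one solution. By passing to a suitable subvariety through a general point, we may assume that $V$ is smooth of dimension $m$. Put
$$\theta=\pi\circ\log\circ f-\alpha .$$

The form $d\theta_1\wedge\dots\wedge d\theta_m$ is algebraic, and it is nonzero. Indeed it differs by an exact form from $f^*(\omega_1\wedge\dots\wedge\omega_m)$. The latter extends to a nonzero holomorphic form on a smooth compactification, so it is not exact on $V$ [De, §3.2].

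### 5.1. An integral model

The closure $W$ of $f(V)$ is $\pi$-immersed of dimension $m$. By Theorem 4.2, its reduction has a component $X$ of rank $m$. Extend to $C(V)$ a valuation of $C(W)$ centred at the generic point of $X$.

Fact A.5 gives an affine $\mathcal O$-scheme $\mathcal V$, étale over $\mathbb A^m$, whose special fibre $\mathcal V_0$ is irreducible and induces this valuation. After shrinking $\mathcal V$, we may assume that

- its generic fibre is open in $V$;
- $f$ extends to $\mathcal V\to\mathcal A$, so that $\mathcal V_0$ dominates $X$;
- the Jacobian determinant of $\theta$ is a nonzero constant times a unit of $\mathcal V$.

Each residue class of $\mathcal V$ is an open unit polydisc on which $\theta$ is analytic. The Jacobian matrix and its inverse are uniformly bounded. The inverse function theorem therefore gives $r\in|C^\times|$ such that
$$w\in\mathcal V(\mathcal O)\text{ and }|\theta(w)|\le r\ \Longrightarrow\ \theta\text{ has a zero in }\mathcal V(\mathcal O).\tag{6}$$

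### 5.2. Points of bounded logarithm

**Lemma 5.1.** *There is $R_1$ such that every dense open subset of $\mathcal V_0$ contains the reduction of a point $w\in\mathcal V(\mathcal O)$ with $|\theta(w)|\le R_1$.*

*Proof.* As in 1.3, the schemes $\mathcal V$ and $\mathcal A$ and the morphism $f$ become constant modulo some $\varpi'$. Their special fibres are defined over a finite field $\mathbb F_q$.

Frobenius acts on the $p$-primary torsion of $A_0(k)$ through $\mathrm{GL}_h(\mathbb Z_p)$, where $h$ is the $p$-rank. If $\ell$ is a prime not dividing $p\,|\mathrm{GL}_h(\mathbb F_p)|$, then Frobenius and its $\ell$-th power generate the same closed subgroup. So the $p$-primary part of $A_0(\mathbb F_{q^\ell})$ is killed by a power $p^e$ independent of $\ell$.

By the Lang–Weil estimate, the given open set contains an $\mathbb F_{q^\ell}$-point for $\ell$ large. Lift the corresponding constant point modulo $\varpi'$ to $w\in\mathcal V(\mathcal O)$. Then $p^eNf(w)\equiv0\pmod{\varpi'}$ for some $N$ prime to $p$. This bounds $\log f(w)$ independently of the open set. Finally, $\alpha$ is bounded on $\mathcal V(\mathcal O)$. ∎

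### 5.3. Surjectivity at the generic point

For $w,w'\in\mathcal V(\mathcal O_{\Omega^\sharp})$ with $f(w')-f(w)\in\widehat{\mathcal A}$, put
$$D(w,w')=\pi\log\big(f(w')-f(w)\big)-\alpha(w')+\alpha(w).$$
For $C$-points this is $\theta(w')-\theta(w)$.

**Proposition 5.2.** *For every $R$, there are a rational $s>0$ and a point $w_1\in\mathcal V(\mathcal O_{\Omega^\sharp})$ with generic reduction that have the following property. Each $h\in(\Omega^\sharp)^m$ with $|h|\le R$ equals $D(w_1,w_2)$ for some $w_2$ with $f(w_2)-f(w_1)\in\widehat{\mathcal A}_s$.*

*Proof.* Let $w$ have generic reduction, and let $x\in X(\Bbbk)\subset X(\mathcal O_\Omega)$ be the reduction of $f(w)$. The points $f(w)$ and $x$ are $\varepsilon$-congruent for some $\varepsilon>0$.

Every $x'\in x+\Sigma(x)$ is $\sigma x$ for some automorphism $\sigma$, and then $f(\sigma w)$ is $\varepsilon$-congruent to $x'$. By (1) and Corollary 2.8, there is $R_0$ such that every vector is within distance $R_0$ of some $D(w,\sigma w)$.

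Choose $c\in C$ with $|c|>\max(R,R_0)$. Choose $\tau\in\mathcal O_{\Omega^\sharp}^m$ with residues algebraically independent over the residue field of $C(w)$. Take a conjugate $w_1$ of $w$ such that $z=D(w,w_1)$ is within $R_0$ of $c\tau$.

If $|h|\le R$, then $z/c$ and $(z+h)/c$ both reduce to $\bar\tau$. So $z+h=\sigma z$ for some $\sigma$ fixing $C(w)$. Put $w_2=\sigma w_1$. Then
$$D(w_1,w_2)=D(w,w_2)-D(w,w_1)=h.$$
Any rational $s>0$ with $f(w_1)-f(w)\in\widehat{\mathcal A}_s$ has the required property. ∎

### 5.4. Return to classical points

Take $R\in|C^\times|$ with $R\ge R_1$, and let $s$ be given by Proposition 5.2. On $\widehat{\mathcal A}_s$, approximate $\pi\log$ to within $r$ by polynomials over $C$ in algebraic local coordinates at the origin. Let $D'$ be obtained from $D$ by this substitution.

Consider the following condition on an integral point $w$ of $\mathcal V$:

> For every $h$ with $|h|\le R$, there is an integral point $w'$ of $\mathcal V$ with $f(w')-f(w)\in\widehat{\mathcal A}_s$ and $|D'(w,w')-h|\le r$.

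This is a first-order condition in the language of valued fields, with parameters in $C$. By Proposition 5.2 it holds at a point with generic reduction. By Fact A.6 it holds over $C$ at every point whose reduction lies in some dense open subset of $\mathcal V_0$.

Lemma 5.1 gives such a point $w$ with $|\theta(w)|\le R$. Taking $h=-\theta(w)$, we obtain $w'\in\mathcal V(\mathcal O)$ with $|\theta(w')|\le r$. By (6), $\theta$ has a zero. ∎

## 6. Applications

### 6.1. Proof of the corollary

Let $\pi$ be the quotient map by $L$, and put $m=\operatorname{codim}L$. By the theorem, it suffices to show that $\pi$ is surjective on the tangent space of $W$ at a general point. This assertion is algebraic, so we may check it over the complex numbers.

We use Ax's theorem [Ax]. Let $Z$ be an irreducible analytic germ in $A$, and let $A'$ be the smallest abelian subvariety having a coset that contains $Z$. Then the Zariski closure of the graph of a branch of the logarithm over $Z$ has dimension at least $\dim A'+\dim Z$.

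Suppose surjectivity fails. The level set $Z$ of $\pi\log$ through a very general point of $W$ then has dimension greater than $\dim W-m$. Put $B=A/A'$. The logarithm of $Z$ lies in a translate of $L\cap\operatorname{Lie}A'$, and $Z$ lies in a fibre of $W\to W_B$ of the generic dimension. Ax's theorem gives
$$\dim A'+\dim Z\le(\dim L-\dim L_B)+(\dim W-\dim W_B).$$
Hence $\dim W_B+\dim L_B<\dim B$, contrary to the hypothesis. ∎

### 6.2. Examples

In all three examples the abelian variety has good reduction.

**Example 6.1.** Let $A$ be simple and $W\subset A$ an irreducible closed subvariety. Let $\Gamma\subset A(C)$ be a subgroup whose logarithms span a space of dimension at least $\operatorname{codim}W$. The common zeros on $W(C)$ of all the integrals vanishing on $\Gamma$ are Zariski dense. So in this range the Chabauty–Coleman locus over $\mathbb C_p$ lies in no proper subvariety of $W$.

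**Example 6.2.** Let $\omega_1,\dots,\omega_m$ be linearly independent holomorphic forms on a smooth projective curve with base point $P_0$. For every $c\in C^m$, the system
$$\sum_{l=1}^m\int_{P_0}^{P_l}\omega_i=c_i,\qquad 1\le i\le m,$$
has a Zariski dense set of solutions $(P_1,\dots,P_m)$. This is Jacobi inversion for any number of forms up to the genus.

**Example 6.3.** An irreducible subvariety of $\operatorname{Lie}A\times A$ that dominates $A$ meets the graph of the logarithm in a Zariski dense set. To see this, take $\pi$ to be the identity, and take $\alpha$ and $f$ to be the two projections.

## Appendix A. Valued fields and models

**Fact A.1.** *Every isometric $C^\flat$-isomorphism between small subfields of $\Omega$ extends to an automorphism. The same holds for $\Omega^\sharp$ over $C$. In particular, let $E$ be small.*

- *Two tuples of the same length whose residues are algebraically independent over $\widetilde E$ are conjugate over $E$.*
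- *Two tuples with the same valuations are conjugate over $E$, provided these valuations are $\mathbb Q$-linearly independent modulo $\mathbb Q\,v(E^\times)$.*
- *An element of $\Bbbk$ fixed by all automorphisms over $E$ is algebraic over $\widetilde E$.*
- *Two generic points in the sense of Definition 1.1 are conjugate over $C^\flat k'$.*

*Proof.* Extend the isomorphism to algebraic closures. On both sides adjoin lifts of a residual transcendence basis, then elements whose valuations form a basis of a complement of the value group. Take algebraic closures again. Now $\Omega$ is a maximal immediate extension of both fields, and Kaplansky's uniqueness theorem [Ka] applies. Tilting gives the assertion for $\Omega^\sharp$.

In the first, second and fourth items, the hypotheses determine the valuation on the field generated. The third item follows from the first. ∎

**Fact A.2** (Abhyankar's inequality). *For an extension $E'/E$ of valued fields, $\operatorname{td}(\widetilde{E'}/\widetilde E)\le\operatorname{td}(E'/E)$. If both sides are finite and equal, equality also holds for every intermediate field.*

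The second assertion follows by applying the first to both steps.

**Fact A.3.** *Let a scheme be flat and of finite presentation over the valuation ring of a complete algebraically closed field. Then every rational point of its special fibre lifts to a section.*

**Fact A.4** (Grauert–Remmert; [BGR, ch. 6–7], [Be, Prop. 2.4.4]). *Let $E$ be $C$ or $C^\flat$. Let $W$ be an integral closed subvariety of dimension $j$ in the generic fibre of an abelian scheme over $\mathcal O_E$. Take the rings of power-bounded functions on $W$ above the affine opens of the formal abelian scheme. They glue to a formal model $\mathcal W$ with the following properties.*

- *Its special fibre $Y$ is reduced of pure dimension $j$, and maps finitely onto the reduction of $W$.*
- *Above each generic point $\xi$ of $Y$ there is a unique real valuation of $E(W)$ extending that of $E$. Its value group is $v(E^\times)$ and its residue field is $k(\xi)$.*
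- *An element of $\mathcal O_{\mathcal W,x}\otimes E$ lies in $\mathcal O_{\mathcal W,x}$ if its valuation is nonnegative at all generic points specializing to $x$.*

**Fact A.5.** *Let $V$ be an irreducible $C$-variety of dimension $m$, and let $C(V)$ carry a valuation extending that of $C$, with residual transcendence degree $m$. Its valuation ring is the local ring, at a generic point of the special fibre, of a scheme étale over $\mathbb A^m_{\mathcal O}$.*

*Proof.* Lift a separating transcendence basis of the residue field to $x_1,\dots,x_m$. The Gauss valuation on $C(x)$ is defectless [BGR, §5.3.2], and its value group is divisible. So the given valuation is unramified over it, and the resulting étale algebra spreads out. ∎

**Fact A.6.** *Let $\mathcal V$ be a smooth affine $\mathcal O$-scheme with irreducible special fibre. Suppose a first-order condition in the language of valued fields, with parameters in $C$, holds at a point of $\mathcal V(\mathcal O_{\Omega^\sharp})$ with generic reduction. Then it holds over $C$ at all points of $\mathcal V(\mathcal O)$ that reduce into some dense open set.*

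*Proof.* By quantifier elimination for algebraically closed valued fields [Ro], the condition is a Boolean combination of inequalities $|F_1|\le|F_2|$. Each nonzero $F_i$ is a constant times a function with nonzero reduction. Remove the zeros of these reductions. ∎

## Appendix B. Banach–Colmez spaces

We regard these spaces as sheaves of $\mathbb Q_p$-vector spaces on perfectoid spaces over $C$.

**Fact B.1** ([Cz], [LB]). *Banach–Colmez spaces form an abelian category. Each object $Z$ admits exact sequences*
$$0\to V_1\to Z'\to\mathbb G_a^d\to0,\qquad 0\to V_2\to Z'\to Z\to0,$$
*where $V_1$ and $V_2$ are finite-dimensional over $\mathbb Q_p$. The integer $d=\dim Z$ depends only on $Z$ and is additive in exact sequences. Evaluation on complete algebraically closed fields is exact, and a field extension induces an injection on points.*

**Fact B.2** ([FF, ch. 4], [SW, §3]). *Let $\mathcal G$ be a formal $p$-divisible group over $\mathcal O$. Its universal cover $\widetilde{\mathcal G}=\varprojlim_p\mathcal G$ depends only on $\mathcal G$ modulo $\varpi$, and the logarithm gives an exact sequence*
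$$0\to V_p\mathcal G\to\widetilde{\mathcal G}\to\operatorname{Lie}\mathcal G\otimes\mathbb G_a\to0 .$$
*If $\mathcal G$ is constant modulo $\varpi$ with special fibre $\mathcal G_0$, then $\widetilde{\mathcal G}(E)=\mathcal G_0(\mathfrak m_{E^\flat})$ for every complete algebraically closed field $E\supset C$. Homomorphisms of special fibres induce morphisms of universal covers.*

Every $p$-divisible group over $k$ lifts. This gives the structure on $\widehat B$ used in 1.2.

**Lemma B.3.** *Let $Z$ have dimension $d$, and let $E$ be a small field.*

1. *If $Z\subset\mathbb G_a^m$ and $z\in Z$, then the residue field of $E(z)$ has transcendence degree at most $d$ over $\widetilde E$.*
2. *If $Z\subset\widehat B$, there is $z\in Z$ such that the residue field of $C^\flat(z)$ contains $d$ elements algebraically independent over $\widetilde E$.*

*Proof.* Use the sequences of Fact B.1. Let $z\in Z$ and $x\in(\Omega^\sharp)^d$ be the images of the same point of $Z'$. By exactness, $z$ is defined over a complete algebraically closed subfield if and only if $x$ is. Completion and tilting preserve residue fields, and algebraic closure preserves their transcendence degree.

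The first assertion therefore follows from Fact A.2 applied to $E(x)$. For the second, choose $x$ with residues algebraically independent over $\widetilde E$. ∎
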